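# Fractional Fermi seas from the Schrödinger equation at finite ramp speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cycling the interaction of a one-dimensional Bose gas through the repulsive and attractive regimes is predicted to create a fractional Fermi sea. Existing arguments either follow a single eigenstate, which requires a ramp that slows down as the system grows, or assume hydrodynamics. In this Letter we prove the prediction at the non-interacting points of the cycle, using neither assumption. For the ramp $g=-\hbar a/t$ at density $n$, and for every initial Fock state, the cumulative momentum distribution after one cycle deviates from the predicted one by $O((na)^{-1/2})$, uniformly in the system size. For a condensate the deviation is $O(1/na)$, except with a probability exponentially small in the size. If the Fock states dephase between cycles, the errors simply add, and $\mathcal W$ cycles produce the occupancy $1/(2\mathcal W+1)$ and its Friedel oscillations.

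***Introduction.—*** A one-dimensional Bose gas need not return to its initial state when its interaction does. Let the coupling $g$ of the Lieb–Liniger (LL) model [1] grow from zero to $+\infty$, cross the Tonks–Girardeau (TG) to super-Tonks–Girardeau resonance [2], and relax from $-\infty$ back to zero. Yonezawa, Tanaka and Cheon showed that each eigenstate is continued into a different one [3], and such cycles were realized with dipolar atoms [4]. Marciniak *et al.* found that they turn a condensate into a Fermi-like comb of momenta with Friedel oscillations (FO) [5].

Bastianello *et al.* [6] used Generalized Hydrodynamics (GHD) to argue that the effect survives in a macroscopic gas. After $\mathcal W$ cycles the ground state should become a fractional Fermi sea (FFS) of occupancy $\vartheta=1/(2\mathcal W+1)$, and no initial ensemble should exceed that value. FFS have been observed [7], and the analysis has been extended to two-component gases [8].

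Both arguments rest on an assumption. Quantum adiabaticity (QA) [3,5] needs a ramp that is slow compared with the level spacings, which vanish in a large system. GHD [6,9] keeps the gas in a Generalized Gibbs Ensemble (GGE) at all times, and joins its branches by a matching rule at $g=0$. Neither bounds the error made at a given ramp speed in the thermodynamic limit.

In this Letter we derive the FFS from the many-body Schrödinger equation, with error bounds that depend on the ramp speed but not on the size of the system. The results concern the non-interacting points, where the momentum distributions of Ref. [7] were measured. Proofs are given in the Supplementary Material (SM).

***Interaction cycles at finite speed.—*** We take $N$ bosons of mass $m$ on a ring of length $L$, with density $n=N/L$ and pair potential $g(t)\delta(x)$, where

$$
g(t)=-\frac{\hbar a}{t},\qquad -\infty<t<\infty,\quad a>0 . \tag{1}
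$$

This is one complete cycle. The wavefunction is continuous at the resonance $t=0$. The strongly interacting stage lasts a time of order $na$ in units of $m/\hbar n^2$, so slow cycles have $na\gg1$. We set

$$
h=2\pi a/L,\qquad q=e^{-h}.
$$

At $t=\pm\infty$ the bosons are free. We label a Fock state by integers $\lambda_1\ge\dots\ge\lambda_N$, the wavevectors being $2\pi\lambda_j/L$, and write $n_k$ for its occupation numbers. The transition probabilities of the cycle are (SM, Sec. 1)

$$
\mathbb P(\lambda\to\mu)=|\langle e^+_\mu,e_\lambda\rangle|^2 , \tag{2}
$$

where $e_\lambda$ and $e^+_\mu$ are normalized Hall–Littlewood polynomials [10] with parameters $q$ and $1/q$.

The solvability of Eq. (1) has well-known roots. A scaling transformation turns a $1/t$ coupling into a constant one [11], and time-dependent LL states can be built from freely evolving functions [12]. Related constructions underlie other driven integrable models [13], and Hall–Littlewood polynomials are the Bethe states of the $q$-boson chain [14]. For us Eq. (2) is a tool. It is a sum of $N!$ oscillating terms, and the problem is to control it as $N\to\infty$ and $q\to1$.

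***Fractional Fermi seas.—*** Define the counting function of a Fock state, and its ideal image after $\mathcal W$ cycles [3,5], by

$$
\mathcal N_\lambda(k)=\#\{j:\lambda_j\ge k\},\qquad \lambda^{[\mathcal W]}_j=\lambda_j+\mathcal W(N+1-2j).
$$

**Theorem 1.** *There is an absolute constant $c_0$ with the following property. Let $L\ge2\pi a$, let $\lambda$ be any initial Fock state with occupations $n_l$, and let $\mu$ be the outcome of one cycle. For every integer $k$ and every $\delta>0$,*

$$
\mathbb P\big(|\mathcal N_\mu(k)-\mathcal N_{\lambda^{[1]}}(k)|\ge\delta\big)\le\frac{c_0\,\sigma}{(h\delta)^2},\qquad \sigma=1+\sum_l(1-q^{n_l}). \tag{3}
$$

*For the condensate $\lambda=0$, the right-hand side can be replaced by $\exp(c_0/h-h\delta^2/2)$.*

Since $hN=2\pi na$, one always has $\sigma\le1+2\pi na$. The fraction of misplaced particles is therefore $O((na)^{-1/2})$, whatever the size and the initial momenta. For the condensate it is $O(1/na)$, except with probability at most $e^{-c_0L/2\pi a}$. The first FFS thus has its edges within $O(1/a)$ of $\pm2\pi n$, up to that fraction of particles.

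To iterate, we assume that the relative phases of different Fock states are randomized between cycles, for example by measuring the occupations. Their probabilities remain those produced by the dynamics, so no GGE is assumed.

**Theorem 2.** *Let $L\ge2\pi a$ and $na\ge1$. Let $\mu$ be the outcome of $\mathcal W$ cycles started from $\lambda$, with dephasing between cycles. For every $k$,*

$$
\frac1N\,\mathbb E\,\big|\mathcal N_\mu(k)-\mathcal N_{\lambda^{[\mathcal W]}}(k)\big|\le\frac{c_1\mathcal W}{\sqrt{na}}, \tag{4}
$$

*with an absolute constant $c_1$.*

Averaging over $\lambda$ covers every mixture of Fock states, including thermal states and GGEs of the free gas. Three consequences follow.

(i) The entries of $\lambda^{[\mathcal W]}$ are at least $2\mathcal W$ apart. Any $w$ consecutive modes therefore hold on average at most $w/2\mathcal W+1+O(\mathcal WN/\sqrt{na})$ particles, for every initial mixture. This is a quantitative form of the fractional exclusion proposed in Ref. [6].

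(ii) At $g=0^+$ the Bethe occupancy is related to the coarse-grained mode occupation $\bar n$ by $1/\vartheta=1+1/\bar n$. The ideal map increases the spacing $1/\bar n$ by $2\mathcal W$. Taking $L\to\infty$ and then $a\to\infty$ gives $1/\vartheta\to1/\vartheta+2\mathcal W$. The condensate becomes the FFS with $\vartheta=1/(2\mathcal W+1)$.

(iii) Starting from the condensate, the normalized one-body correlation satisfies

$$
\Big|g^{(1)}(x)-\frac{\sin(2\pi n\mathcal Wx)}{2\pi n\mathcal Wx}\Big|\le\eta\,(1+n\mathcal W|x|), \tag{5}
$$

with $\eta=O(\mathcal W/\sqrt{na})$. For $\mathcal W=1$ one can take $\eta=O(1/na)$, so the FO are guaranteed over distances $n|x|\ll\sqrt{na}$.

The proof cuts the initial state at a mode $\kappa$, with $M$ particles above the cut, and cuts the final state at a mode $k$. Deforming the integration contours of the particles that change sides, we find that a net transfer of $d$ particles has its amplitude suppressed by $q^{d^2/2}$ when $k=\kappa+N-2M$. This relation is the ideal map. The estimate requires density fluctuations to be moderate, and an exact sum rule shows that they are in every Fock state.

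***Comparing with QA and GHD.—*** As $q\to0$, Eq. (2) becomes the deterministic map of QA. That limit needs $a\gg L$. Already for two condensed bosons, Eq. (2) gives the probability $(1-q)^2(1+q)$ of reaching the QA eigenstate, which vanishes for $L\gg a$.

Theorems 1 and 2 hold in the opposite regime, $q\to1$. There the condition for an FFS is only $na\gg1$. They confirm the GHD map for a complete cycle, and add the dependence on ramp speed that Euler-scale GHD does not contain.

***Discussion.—*** We have shown that interaction cycles of finite speed create FFS in arbitrarily large systems. A single cycle requires no statistical input, while repeated cycles require dephasing at $g=0$.

The results are limited to the ramp (1) and to the non-interacting points. They do not address the long-distance behavior of $g^{(1)}$ at finite coupling studied in Ref. [6]. We have not evaluated $c_0$ and $c_1$, and we do not claim that the exponents are optimal. It would be interesting to follow the rapidities at intermediate times and to remove the dephasing hypothesis.

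---

# Supplementary Material

Section 1 derives Eq. (2). Section 2 controls density fluctuations, Sec. 3 bounds the transfer of particles across a cut, and Sec. 4 proves the theorems.

We set $\hbar=2m=1$ and use

$$
[j]=\frac{1-q^j}{1-q},\qquad (q;q)_j=\prod_{i=1}^j(1-q^i),\qquad v_\lambda(q)=\prod_k[n_k]!\,.
$$

From Sec. 2 onward, $h\le1$ and all constants in $O(\cdot)$ are absolute. In particular, $1/(q;q)_\infty=e^{O(1/h)}$.

## 1. The cycle in closed form

### 1.1 Hall–Littlewood polynomials

Let $\omega(z)=(1-z)/(1-qz)$. For sets of variables write $\omega(X/Y)=\prod_{i\in X,j\in Y}\omega(z_i/z_j)$, and let $\Delta=\prod_{i\ne j}\omega(z_i/z_j)$. On symmetric functions of $N$ variables define

$$
\langle f,f'\rangle=\frac1{N!}\int\bar f f'\Delta,\qquad (f\star f')(z)=\sum_{X\sqcup Y}\frac{f(z_X)f'(z_Y)}{\omega(Y/X)} .
$$

Integrals are over the unit torus with normalized measure. The product $\star$ is associative, and its apparent poles cancel. By symmetry of the integrand,

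$$
\langle f\star f',\Phi\rangle=\frac1{|X|!\,|Y|!}\int\overline{f(z_X)f'(z_Y)}\;\Phi\;\Delta_X\Delta_Y\,\omega(Y/X). \tag{S1}
$$

In terms of the Hall–Littlewood polynomials $P_\lambda$ [10, Ch. III], set

$$
\begin{aligned}
e_\lambda&=v_\lambda(q)^{-1/2}\,z^{\lambda_1}\star\dots\star z^{\lambda_N}=v_\lambda(q)^{1/2}P_\lambda(z;q),\\
e^+_\mu&=v_\mu(1/q)^{-1/2}\,z^{\mu_N}\star\dots\star z^{\mu_1}=q^{\binom N2}v_\mu(1/q)^{1/2}P_\mu(z;1/q).
\end{aligned}
$$

The $e_\lambda$ form an orthonormal basis [10,14]. If $1_j$ is the constant function in $j$ variables, then $1^{\star j}=[j]!\,1_j$. In both families, multiplying by $z_1\cdots z_N$ raises all momenta by one, and $z\to1/z$ reverses their signs.

### 1.2 Solution of the Schrödinger equation

In the sector $x_1<\dots<x_N<x_1+L$ the wavefunction evolves freely. It obeys $(\partial_{j+1}-\partial_j-c)\psi=0$ at $x_{j+1}=x_j$, with $c=-a/2t$, and it is invariant under $(x_1,\dots,x_N)\to(x_2,\dots,x_N,x_1+L)$.

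Put $u=y/L$, $b=a/L$ and $z_j=e^{2\pi iy_j/L}$. For a symmetric Laurent polynomial $P$, define

$$
G(y)=\frac{\sin\pi u}{\pi}\,\Gamma(u+ib)\Gamma(1-u+ib),\qquad \psi_0=q^{-\frac12\binom N2}P(z)\prod_{i<j}G(y_j-y_i).
$$

The function $\psi_0$ is smooth on $\mathbb R^N$, with bounded derivatives. We claim that $\psi(t)=e^{it\nabla^2}\psi_0$ solves the problem for all $t$.

Cyclic invariance follows from $G(L-y)=G(y)$. At $x_j=x_{j+1}$, the boundary operator multiplies the free kernel $e^{i|x-y|^2/4t}$ by $[a-i(y_{j+1}-y_j)]/2t$, and the kernel is symmetric in $y_j,y_{j+1}$. The integral then vanishes, because

$$
(a-iy)G(y)\propto\sin(\pi u)\,\Gamma(1+u+ib)\Gamma(1-u+ib)
$$

is odd. The reflection formula gives $|\psi_0|^2=|P|^2\Delta$, so the conserved norm is proportional to $\|P\|$.

We now take $t\to\pm\infty$ at fixed $N,L,a$. The reflection and Stirling formulas give

$$
G(y)=q^{1/2}|u|^{2ib}\,\omega(e^{-2\pi i|u|})\,[1+O(1/u)].
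$$

Expanding $\omega$ on each half-line and joining smoothly yields $G=\sum_sG_s(y)e^{2\pi isu}$, with $|\partial^jG_s|\le{\rm const}_j\,q^{|s|}(1+|y|)^{-j}$. Thus $\psi_0$ is a geometrically convergent sum of plane waves $z^k$, $k\in\mathbb Z^N$, each multiplied by a product of slowly varying factors $G_s$.

Cutting these factors off at $|y|\sim t^2$ changes $\psi$ by $o(1)$. Their Fourier transforms then have $L^1$ norm $O(\ln|t|)$, and are $O(1/|p|)$ with derivative $O(1/p^2)$. Van der Corput's lemma, applied to one Fourier variable at a time, bounds the contribution of $|p|>|t|^{-1/4}$ by $|t|^{-1/4}$ times a power of $\ln|t|$. The remaining frequencies probe only distances of order $|t|^{3/4}$ around $y=x-4\pi kt/L$. To the same accuracy, each $G_s$ can be replaced by its large-distance form.

Particles with different momenta are therefore ordered in $y$ by their momenta, in opposite senses for the two signs of $t$. For $j$ particles with equal momenta, all orderings give the same Fourier coefficient. They leave the Fresnel form of Mehta's integral [15],

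$$
\mathcal M_j=(4\pi it)^{-j/2}\!\int\! d^jy\;e^{i|y|^2/4t}\prod_{i<l}|y_i-y_l|^{2ib}=(2it)^{ib\binom j2}\prod_{l=1}^j\frac{\Gamma(1+ilb)}{\Gamma(1+ib)} .
$$

Since $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$, one has $|\mathcal M_j|^2=j!/[j]!$ for $t<0$. For $t>0$ the same formula holds with $q\to1/q$.

Up to a phase, the coefficient of $e^{2\pi i\mu\cdot x/L}$ in $\psi(t\to\pm\infty)$ is thus

$$
\prod_k\mathcal M_{n_k}\int z^{-\mu}P\prod_{i<j}\omega\big((z_i/z_j)^{\pm1}\big).
$$

By Eq. (S1), for $\|P\|=1$ the probability of the Fock state $\mu$ is $|\langle e_\mu,P\rangle|^2$ at $t=-\infty$ and $|\langle e^+_\mu,P\rangle|^2$ at $t=+\infty$. Choosing $P=e_\lambda$ gives Eq. (2).

Conservation of probability, and duality, also give

$$
\sum_\mu|\langle e^+_\mu,P\rangle|^2=\|P\|^2,\qquad\Big\|\sum_\mu c_\mu e^+_\mu\Big\|^2\le\sum_\mu|c_\mu|^2. \tag{S2}
$$

## 2. Density fluctuations

The power sums $p_r=\sum_jz_j^r$ are the Fourier modes of the density at the TG point.

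### 2.1 A sum rule

**Lemma 1.** *Let $\phi(z)=1/(1-\sqrt q\,z)$. If $\Psi$ is symmetric and holomorphic on the closed unit polydisc, then $\|\Psi\star\phi\|^2=\|\Psi\|^2/(1-q)$.*

*Proof.* Put $u=\sqrt q$ and $\Phi=\Psi\star\phi$. Equation (S1) and Cauchy's formula in the last variable give $\|\Phi\|^2=\langle\Psi,\Phi(\cdot,u)\,\omega(u/\cdot)\rangle$. From the definition of $\star$,

$$
\Phi(\cdot,u)\,\omega(u/\cdot)=\frac{\Psi}{1-q}+\big[\Psi(\cdot,u)\,\omega(u/\cdot)\big]\star\chi,\qquad \chi(w)=\frac{\phi(w)\,\omega(u/w)}{\omega(w/u)}=\frac{-u}{w-qu}.
$$

On the unit circle, $\bar\chi$ contains only positive powers of $w$. By Eq. (S1), the last term is therefore orthogonal to $\Psi$. ∎

**Lemma 2.** *For every Fock state $\lambda$,*

$$
\sum_{r\ge1}q^r\|p_re_\lambda\|^2=\sum_k\sum_{l=1}^{n_k}\frac{q^l}{(1-q^l)^2}\frac{(q;q)_{n_k}}{(q;q)_{n_k-l}}\le\frac{\pi^2}{6h^2}\sum_k(1-q^{n_k}).
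$$

The proof is a mode-by-mode orthogonal decomposition, similar in spirit to the martingale expansions used for random orthogonal polynomials [16].

*Proof.* Let $\varphi=\sqrt q\,z\,\phi$ and $F=\sum_i\varphi(z_i)$. The left-hand side equals $\|Fe_\lambda\|^2$.

We use the identity [10, III.2 Ex. 1 and III.4]

$$
\sum_\nu q^{\sum_i(i-1)\nu_i}\prod_{i=0}^{\ell(\nu)-1}(1-yq^{-i})\,P_\nu(x;q)=\prod_i\frac{1-yx_i}{1-x_i},
$$

where $\ell(\nu)$ is the number of nonzero parts of $\nu$. Differentiate at $y=1$, set $x=\sqrt q\,z$, and group the terms by $l=\ell(\nu)$. Each group is summed by the case $y=0$ in $l$ variables. In $j$ variables this gives

$$
F\,1_j=\sum_{l=1}^j(-1)^{l-1}\frac{(q;q)_{l-1}}{[l]!}\;\varphi^{\star l}\star1_{j-l}. \tag{S3}
$$

Shift the lowest occupied mode to zero, so that $\lambda=(\lambda',0^j)$ and $e_\lambda=\sqrt{[j]!}\,e_{\lambda'}\star1_j$. Multiplication by $F$ acts on a $\star$ product by the Leibniz rule. So $Fe_\lambda/\sqrt{[j]!}$ is the sum of $(Fe_{\lambda'})\star1_j$ and the terms $e_{\lambda'}\star\varphi^{\star l}\star1_{j-l}$, with the coefficients of Eq. (S3).

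Both $Fe_{\lambda'}$ and $e_{\lambda'}\star\varphi^{\star l}$ contain only momenta $\ge1$. The terms thus have different occupations of mode zero, and are orthogonal. Lemma 1 gives

$$
\|e_{\lambda'}\star\varphi^{\star l}\star1_{j-l}\|^2=\frac{q^l}{(1-q)^l\,[j-l]!}.
$$

Induction on the number of occupied modes proves the equality. The inequality follows from $q^l/(1-q^l)^2\le1/(lh)^2$ and $(q;q)_j/(q;q)_{j-l}\le1-q^j$. ∎

### 2.2 Oscillators on one side of a cut

Let $\Lambda$ be the ring of symmetric functions with the Hall–Littlewood scalar product [10, III.4], and let $\hat P_\nu$ be the normalized $P_\nu$. This is a bosonic Fock space with creation operators $\alpha_r^\dagger=\sqrt{(1-q^r)/r}\;p_r$.

Define $V_jf=(1-q)^{-j/2}f(z_1,\dots,z_j)$. Comparing normalizations gives

$$
V_j\hat P_\nu=(q;q)_{j-\ell(\nu)}^{-1/2}\;e_{(\nu,0^{j-\ell(\nu)})}, \tag{S4}
$$

and $V_j\hat P_\nu=0$ if $\ell(\nu)>j$. Hence $\|V_j\|=e^{O(1/h)}$.

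We measure fluctuations by the operator

$$
T=\sum_rw_r\,\alpha_r^\dagger\alpha_r=h\sum_rq^r\,p_rp_r^\dagger,\qquad w_r=\frac{rh}{e^{rh}-1}\le1 .
$$

Here $p_r^\dagger$ is the adjoint in $\Lambda$, and $\sum_rw_r=O(1/h)$. By Eq. (S4),

$$
\|p_r^\dagger\hat P_\nu\|\le\|p_r\hat P_\nu\|=\lim_{j\to\infty}\|p_re_{(\nu,0^j)}\| .
$$

Lemma 2 and Fatou's lemma then give

$$
\langle\hat P_\nu,T\hat P_\nu\rangle\le\frac2h\Big[1+\sum_{k\ge1}(1-q^{n_k(\nu)})\Big]. \tag{S5}
$$

A cutoff on $T$ does not conserve the particle number. The next lemma allows us to restore it. Let $\Pi_\ell$ project onto the $\hat P_\nu$ with $\ell(\nu)=\ell$.

**Lemma 3.** $\;\|\mathbb 1_{T>K'}\,\Pi_\ell\,\mathbb 1_{T\le K}\|\le e^{O(1/h)+K/2-K'/6}$.

*Proof.* Equation (S4) and the $q$-binomial theorem give

$$
\Pi_\ell=\sum_{j=0}^\ell\frac{(-1)^jq^{\binom j2}}{(q;q)_j}\,V_{\ell-j}^\dagger V_{\ell-j}.
$$

The absolute values of the coefficients sum to at most $\prod_{i\ge0}(1+q^i)=e^{O(1/h)}$.

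The map $V_j$ turns $e^{\bar\xi\cdot\alpha^\dagger}$ into multiplication by a function. So $e^{\xi\cdot\alpha}V_j^\dagger$ equals $V_j^\dagger$ times the conjugate function, which has the same modulus. It follows that

$$
\|e^{\xi\cdot\alpha}\Pi_\ell f\|\le e^{O(1/h)}\|e^{\bar\xi\cdot\alpha^\dagger}f\|.
$$

Square this and average over independent complex Gaussians $\xi_r$ of variance $w_r/2$. On the left we obtain the expectation in $\Pi_\ell f$ of $\prod_r(1+w_r/2)^{\alpha_r^\dagger\alpha_r}\ge e^{T/3}$. On the right we obtain the expectation in $f$ of $\prod_r(1-w_r/2)^{-\alpha_r^\dagger\alpha_r-1}\le e^{T+O(1/h)}$. The claim follows. ∎

## 3. Particles crossing a cut

**Lemma 4.** *Let $F=\sum c_\mu e^+_\mu$ have $J$ variables and only momenta $\ge0$. If $|x|^2=q$, then $F(\cdot,x)=\sum c'_\nu e^+_\nu$ with momenta $\ge0$, and*

$$
\|c'\|^2\le\frac{q^{J-1}}{1-q}\|c\|^2 .
$$

*Proof.* Put $Q=1/q$. The branching rule [10, III.5] reads

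$$
P_\mu(z,x;Q)=\sum_\nu x^{|\mu|-|\nu|}\prod_k(1-Q^{n_k(\nu)})\,P_\nu(z;Q).
$$

The sum is over $\nu$ interlacing $\mu$. The product is over the modes with $n_k(\nu)=n_k(\mu)+1$.

Let $s_k=\mathcal N_\mu(k)-\mathcal N_\nu(k)\in\{0,1\}$, so that $s_0=1$. In the basis $v^{1/2}P$, the branching coefficient is $(Q-1)^{-1/2}$ times a product of one weight per mode. Each weight is an entry of a map $(n_k(\nu),s_k)\to(n_k(\mu),s_{k+1})$ that conserves the sum $j$ of its two labels. In the basis $(j,0),(j-1,1)$ this map is

$$
\begin{pmatrix}1&\sqrt{Q^j-1}\\-x\sqrt{Q^j-1}&x\end{pmatrix}.
$$

Its rows are orthogonal, with norms $Q^{j/2}$ and $Q^{(j-1)/2}$. It is therefore $Q^{n_k(\mu)/2}$ times a unitary. The full branching matrix is $(Q-1)^{-1/2}Q^{J/2}$ times a block of a unitary. The normalization of $e^+$ supplies a further factor $q^{J-1}$. ∎

Write $\bar V_j$ for $V_j$ followed by $z\to1/z$.

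**Lemma 5.** *Let $f,f'\in\Lambda$ have norm at most one and lie in the subspace $T\le K$. Put $\Psi=V_Mf\star\bar V_{N-M}f'$ and $k=N-2M$. For every integer $d$,*

$$
\Big(\sum_{\mu:\ \mathcal N_\mu(k)=M+d}|\langle e^+_\mu,\Psi\rangle|^2\Big)^{1/2}\le e^{O(1/h)+4K}\,q^{d^2/2}.
$$

*Proof.* It suffices to bound $\langle\sum c_\mu e^+_\mu,\Psi\rangle$ for a finitely supported unit vector $c$ on these $\mu$. Split each $\mu$ into its entries $\ge k$ and $<k$, so that $e^+_\mu=e^+_{\rm low}\star e^+_{\rm high}$. Set $\Xi(z_X;z_Y)=\sum c_\mu e^+_{\rm high}(z_X)e^+_{\rm low}(z_Y)$.

*Four groups of variables.* Expanding both $\star$ products sorts the variables as follows.

| | finally high | finally low |
|---|---|---|
| initially high (in $f$) | $A$ | $C$ |
| initially low (in $f'$) | $B$ | $D$ |

We use the same letters for the sizes of the groups. Then $A+C=M$, $B+D=N-M$ and $B-C=d$. The overlap is $(1-q)^{-N/2}$ times the sum over these sizes of

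$$
\begin{aligned}
\frac1{A!B!C!D!}\int&\overline{\Xi(z_A,z_B;z_C,z_D)}\;f(z_A,z_C)\,f'(1/z_B,1/z_D)\,\Delta_A\Delta_B\Delta_C\Delta_D\\
&\times\omega(A/B)\,\omega(C/D)\,\omega(A/C)\,\omega(B/D)\,\frac{\omega(A/D)}{\omega(D/A)} .
\end{aligned}
$$

The last ratio has modulus one.

*Contour shift.* Move the contours to $z_B=q^{-1/2}\zeta_B$ and $z_C=q^{1/2}\zeta_C$, with $\zeta$ on the unit circle. No pole is crossed, since $\omega$ is analytic for $|z|<1/q$. We have $|\omega(z)|=q^{-1/2}$ on the circle $|z|=q^{-1/2}$. Therefore

$$
|\omega(A/C)\,\omega(B/D)|=q^{-(AC+BD)/2}. \tag{S6}
$$

At fixed $\zeta_B,\zeta_C$, apply the Cauchy–Schwarz inequality in $z_A,z_D$. This separates the final state from the initial one.

*Final state.* The continuation of $\bar\Xi$ is the conjugate of $\Xi(z_A,q^{1/2}\zeta_B;q^{-1/2}\zeta_C,z_D)$. Apply Lemma 4 $B$ times to the high block, after shifting its momenta by $k$. Apply its mirror image $C$ times to the low block. By Eq. (S2), the norm in $z_A,z_D$ is at most

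$$
(1-q)^{-(B+C)/2}\;q^{\frac12\left[AB+CD+\binom B2+\binom C2+kd\right]}. \tag{S7}
$$

*Initial state.* Define $\xi_r=\sqrt{q^r(1-q^r)/r}\;p_r(\zeta_B)$, and define $\eta_r$ in the same way from $\zeta_C$. Then

$$
f(z_A,q^{1/2}\zeta_C)\,\omega(A/B)=(1-q)^{A/2}\,V_A\,e^{-\bar\xi\cdot\alpha^\dagger}e^{\eta\cdot\alpha}f .
$$

Normal ordering gives the first step below. The second is the Cauchy–Schwarz inequality for the exponential series, together with $\sum_jc^j\alpha^{\dagger j}\alpha^j/j!=(1+c)^{\alpha^\dagger\alpha}$ at $c=4w_r$:

$$
\|e^{-\bar\xi\cdot\alpha^\dagger}e^{\eta\cdot\alpha}f\|^2=e^{|\xi|^2}\|e^{(\eta-\xi)\cdot\alpha}f\|^2\le\exp\Big(|\xi|^2+\sum_r\frac{|\eta_r-\xi_r|^2}{4w_r}+4K\Big).
$$

The factor $f'\,\omega(C/D)$ obeys the same bound with $\xi$ and $\eta$ exchanged.

Let $\theta_r=q^r/w_r=\int_0^1q^{sr}ds$, and note that $\theta_r\ge q^r$. The product of the two norms is at most

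$$
(1-q)^{(A+D)/2}\,e^{O(1/h)+4K}\,E(\zeta_B)E(\zeta_C),\qquad E=\exp\sum_r\frac{1-q^r}r\,\theta_r|p_r|^2 . \tag{S8}
$$

*Remaining integrals.* Let $E_s$ be $E$ with $\theta_r$ replaced by $q^{sr}$. The Cauchy identity states that $E_s=\sum_\nu q^{s|\nu|}|\hat P_\nu|^2$. By Eq. (S4),

$$
\frac1{B!}\int E_s\Delta_B\le(1-q)^Be^{O(1/h)}\prod_{j=1}^B\frac1{1-q^{sj}}\le(1-q)^Be^{O(1/h)+2\sqrt{B/sh}} .
$$

The last step uses $-\ln(1-e^{-y})\le y^{-1/2}$. Since $\ln E=\int_0^1\ln E_s\,ds$, Hölder's inequality gives

$$
\frac1{B!}\int E\,\Delta_B\le(1-q)^Be^{O(1/h)+4\sqrt{B/h}}, \tag{S9}
$$

and likewise for $C$.

*Collecting the factors.* In Eqs. (S6)–(S9) the powers of $1-q$ cancel the prefactor $(1-q)^{-N/2}$. Because $k=N-2M$,

$$
AB+CD-AC-BD+kd=(A-D+k)\,d=d^2 .
$$

The overlap is therefore at most

$$
e^{O(1/h)+4K}\,q^{d^2/2}\Big(\sum_{B\ge0}e^{4\sqrt{B/h}-hB(B-1)/4}\Big)^2 .
$$

The remaining sum is $e^{O(1/h)}$. ∎

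## 4. Proofs of the main results

### 4.1 Theorem 1

First suppose that $k$ is not an entry of $\lambda^{[1]}$. Put $M=\mathcal N_{\lambda^{[1]}}(k)$ and $\kappa=k-N+2M$. Then $\lambda_M\ge\kappa\ge\lambda_{M+1}$, with $\lambda_0=+\infty$ and $\lambda_{N+1}=-\infty$. A common shift of all momenta lets us take $\kappa=0$, and so $k=N-2M$.

Let $\nu$ and $\nu'$ be the partitions formed by the positive entries of $\lambda$ and by the moduli of its negative entries. Set $j=M-\ell(\nu)$ and $j'=N-M-\ell(\nu')$. Define

$$
\mathcal J(f,f')=\gamma\,V_Mf\star\bar V_{N-M}f',\qquad\gamma^2=(q;q)_j\,(q;q)_{j'}\,\frac{[j]!\,[j']!}{[j+j']!}\le1 .
$$

By Eq. (S4), $\mathcal J$ sends distinct pairs of basis vectors to orthogonal vectors. It has three further properties:

- $\mathcal J(\hat P_\nu,\hat P_{\nu'})=e_\lambda$.
- It is an isometry on $\Pi_{\ell(\nu)}\Lambda\otimes\Pi_{\ell(\nu')}\Lambda$.
- Its norm on all of $\Lambda\otimes\Lambda$ is $e^{O(1/h)}$, because $q$-binomial coefficients are at most $1/(q;q)_\infty$.

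Approximate $\hat P_\nu$ in two steps,

$$
f_1=\Pi_{\ell(\nu)}\mathbb 1_{T\le K}\hat P_\nu,\qquad f_2=\mathbb 1_{T\le K'}f_1,
$$

and approximate $\hat P_{\nu'}$ in the same way.

Equation (S5) and Markov's inequality give $\|\hat P_\nu-f_1\|^2\le2\sigma/hK$. This error lies in the subspace where $\mathcal J$ is an isometry, so it is not amplified. Lemma 3 bounds $\|f_1-f_2\|$, and Lemma 5 applies to $\mathcal J(f_2,f_2')$. Summing over $|d|\ge\delta$ and using Eq. (S2), we obtain

$$
\mathbb P(|\mathcal N_\mu(k)-M|\ge\delta)^{1/2}\le2\sqrt{\frac{2\sigma}{hK}}+e^{O(1/h)+K/2-K'/6}+e^{O(1/h)+4K'-h\delta^2/2}.
$$

Choose $K'=c_2K$ and $K=h\delta^2/c_3$, with $c_2$ a large absolute constant and $c_3$ a larger one. If $K\ge1/h$, the last two terms are each at most $e^{-K}\le\sqrt{\sigma/hK}$, and Eq. (3) follows. If $K<1/h$, then $(h\delta)^2<c_3$, and Eq. (3) is trivial once $c_0\ge c_3$.

For the condensate and $|k|\le N$, both $\nu$ and $\nu'$ are empty. Lemma 5 then applies directly with $K=0$, and gives the probability bound $e^{O(1/h)-h\delta^2}$. The case $|k|>N$ follows by monotonicity of $\mathcal N_\mu$.

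Finally, if $k$ is an entry of $\lambda^{[1]}$, then $k\pm1$ are not. The deviation at $k$ exceeds the larger of the deviations at $k\pm1$ by at most one. Since $h\le1$, both bounds follow after enlarging $c_0$. ∎

### 4.2 Theorem 2 and Eq. (5)

Integrating Eq. (3) over $\delta$ bounds the mean error of one cycle by

$$
\frac{2\sqrt{c_0\sigma}}{h}=O\Big(\frac N{\sqrt{na}}\Big),
$$

for every incoming Fock state. With dephasing, successive outcomes form a Markov chain. It remains to show that the ideal map does not amplify earlier errors.

For any state $\nu$ and $1\le j\le N$,

$$
\mathcal N_{\nu^{[1]}}(k)\ge j\iff\mathcal N_\nu(k-N-1+2j)\ge j .
$$

Let $\bar\nu=\lambda^{[\mathcal W-1]}$, and let $\nu$ be the actual state before the last cycle. Put $M=\mathcal N_{\bar\nu^{[1]}}(k)$ and $k_\pm=k-N+2M\pm1$. The equivalence and monotonicity give

$$
\big(\pm[\mathcal N_{\nu^{[1]}}(k)-M]\big)_+\le\big(\pm[\mathcal N_\nu(k_\pm)-\mathcal N_{\bar\nu}(k_\pm)]\big)_+ .
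$$

The points $k_\pm$ are not random. The supremum over $k$ of each mean one-sided error therefore grows by at most $O(N/\sqrt{na})$ per cycle. This proves Eq. (4). ∎

For Eq. (5), the state is translation invariant, so $g^{(1)}(x)=N^{-1}\mathbb E\sum_je^{-2\pi i\mu_jx/L}$. The ideal comb $\mathcal W(N+1-2j)$ has a cumulative distribution within $1/N\le1/2\pi na$ of the uniform one on wavevectors $|p|\le2\pi n\mathcal W$.

By Eq. (4), the actual mean cumulative distribution is within $O(\mathcal W/\sqrt{na})$ of the uniform one. For $\mathcal W=1$ one has $\sigma\le2$, and this improves to $O(1/na)$. The weight outside the interval is at most twice that error, and integration by parts inside the interval gives Eq. (5). ∎
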